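# Word Length Analysis of Robust and Data-Driven Controllers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of bits that a controller needs is usually inferred from its fragility, that is, from the smallest coefficient perturbation that destabilizes the loop. We show that, when the controller order is free, the word length is governed by the robust stability margin instead. First, every stabilizable and detectable discrete-time plant is stabilized by a linear time-invariant controller whose state-space matrices have all their entries in $\{-\frac12,0,\frac12\}$. Integer entries do not suffice. Second, every controller, stable or not, lies within gap distance $O(2^{-b})$ of a controller whose coefficients have $b$ fractional bits. The constant depends only on the numbers of inputs and outputs, and it is asymptotically sharp. Third, we determine up to a constant factor the order that this approximation requires in the worst case. We exhibit plants for which all stabilizing controllers are arbitrarily fragile, although eight fractional bits retain a fixed margin. For data-driven control, the results give a word length that suffices for all data-consistent systems and is within four bits of optimal on explicit data sets.

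## I. Introduction

A controller is designed over the real numbers and implemented with finitely many bits. Keel and Bhattacharyya [1] found that robust and optimal designs can be *fragile*: tiny changes in their coefficients may destroy stability. It was soon pointed out that this effect depends on the realization [2]. This leaves open how much precision the control task itself demands.

The usual approach is to maximize a stability radius or a related sensitivity measure, and then to take enough bits to keep the rounding error below it [3]–[6]. The resulting word lengths grow under fast sampling, which motivated delta-operator realizations [7]. Li, Shakouri and Camlibel [8] recently brought this approach to the data informativity framework [9], [10]. They quantify the fragility of a static gain that stabilizes all systems consistent with noisy data, and they optimize their measure by semidefinite programming.

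A radius protects against all perturbations of a given size, whereas an implementation needs only one good controller with representable coefficients. Such controllers can be searched for in a fixed structure [11], but few existence results are known. The closest is due to Lee, Lee and Kim [12]: every single-input single-output plant has a stabilizing controller with a monic integer denominator. Their numerator is an unrestricted real polynomial, so the result does not bound the word length.

This paper addresses the question: *If the order and the realization of a controller are free, how many bits do its coefficients need?* We prove the following.

1. One fractional bit stabilizes every stabilizable and detectable multivariable plant. With $b$ bits, the best decay rate that can be guaranteed for all minimal plants is exactly $2^{-b}$ (Theorem 5).
2. A controller with $p$ inputs, $m$ outputs and robust stability margin $\beta$ can be replaced by one with $\log_2(\sqrt{mp}/\beta)+O(1)$ fractional bits and a comparable margin. This count does not involve its order or its poles (Theorem 9).
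3. Slow dynamics cost logarithmically many extra states, and this cost is unavoidable (Theorems 11 and 13).
4. A robustly stabilizable plant can force every controller, of every order and realization, to be arbitrarily fragile (Theorem 14). Radius-based estimates can therefore overstate the word length by an unbounded amount.

Theorem 16 carries these conclusions to the data-driven setting.

Two ingredients come from other fields. Multiplying a power series by a zero-free function to make its coefficients integral is a device from arithmetic power series; see Harbater [13]. We use a matrix version and run it simultaneously with a rounding of the Youla parameter. The order bound uses the look-ahead identity of pipelined filters [14], whose finite word length behavior was studied in [15].

Section II recalls robust stabilization. Section III parametrizes the controllers with $b$-bit coefficients. Section IV contains the model-based and data-driven results, and Section V concludes.

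#### Notation

We write $\|\cdot\|$ for the spectral norm and $\operatorname{col}$ for vertical stacking. Transfer matrices are functions of the delay variable $w=z^{-1}$. For a matrix power series $X=\sum_kX_kw^k$, let $X_{\le L}=\sum_{k\le L}X_kw^k$ and $X_{>L}=X-X_{\le L}$.

The closed unit disc is $\mathbb D$. The set $\mathcal H$ consists of the matrix functions that have real Taylor coefficients and are holomorphic near $\mathbb D$, with norm $\|X\|_\infty=\max_{w\in\mathbb D}\|X(w)\|$. A *unit* is an element of $\mathcal H$ with an inverse in $\mathcal H$.

Throughout, $g=2^{-b}$, where $b\ge1$ is an integer unless stated otherwise. A matrix *lies in* a set of numbers if all its entries do. The set $\mathcal L$ consists of the matrix power series $X$ with $X_k$ in $g^k\mathbb Z$ for all $k$. It is closed under sums, products and truncation. Finally,
$$
\kappa:=\max_{X\in\mathbb R^{m\times p}}\ \min_{Z\in\mathbb Z^{m\times p}}\|X-Z\|\le\tfrac12\sqrt{mp}.
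$$

## II. Recap of Robust Stabilization

Consider the plant
$$
x(t+1)=Ax(t)+Bu(t),\qquad y(t)=Cx(t),
$$
with $u(t)\in\mathbb R^m$ and $y(t)\in\mathbb R^p$. A *controller* of order $\nu\ge0$ is a system
$$
\begin{bmatrix}u(t)\\ \xi(t+1)\end{bmatrix}=\Theta\begin{bmatrix}y(t)\\ \xi(t)\end{bmatrix},\qquad 
\Theta=\begin{bmatrix}D_c&C_c\\B_c&A_c\end{bmatrix},\qquad \xi(t)\in\mathbb R^\nu .
$$
The transfer matrices are $G=wC(I-wA)^{-1}B$ and $K=D_c+wC_c(I-wA_c)^{-1}B_c$. The controller *stabilizes* the plant if
$$
\mathcal A=\begin{bmatrix}A+BD_cC&BC_c\\B_cC&A_c\end{bmatrix}
$$
is Schur. In that case both systems are stabilizable and detectable. Taking Schur complements gives
$$
\det(I-w\mathcal A)=\det(I-wA)\,\det(I-wA_c)\,\det(I-GK).\tag{1}
$$

For a stabilizing $\Theta$, the *fragility radius* is
$$
\mu(\Theta):=\sup\{\rho:\ \Theta+\Delta\text{ stabilizes the plant for all real }\Delta\text{ with }\|\Delta\|\le\rho\}.
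$$
For static state feedback, this is the model-based radius of [8]. Let $\gamma(\Theta)$ be the closed-loop $H_\infty$ gain to $\operatorname{col}(y,\xi)$ from a disturbance added to $\operatorname{col}(u(t),\xi(t+1))$. It measures the amplification of round-off errors in the signals, and $\mu(\Theta)\ge1/\gamma(\Theta)$ by the small-gain theorem.

The *robust stability margin* [16], [17] is
$$
\beta(\Theta):=\|\mathcal T\|_\infty^{-1},\qquad 
\mathcal T:=\begin{bmatrix}I\\K\end{bmatrix}(I-GK)^{-1}\begin{bmatrix}I&-G\end{bmatrix}.
$$
We set $\beta(\Theta)=0$ if $\Theta$ is not stabilizing. Unlike $\mu$, the margin is invariant under changes of controller coordinates.

**Definition 1.** We call $\Theta$ a *$b$-bit controller* if $\Theta$ lies in $g\mathbb Z$ and $A_c,B_c,C_c$ lie in $[-1,1]$.

Thus $b$ counts fractional bits. The size of $D_c$ is not restricted, because a direct gain cannot be spread over several states. In our constructions, $D_c$ is zero or a nearest grid point to a given feedthrough.

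**Definition 2.** A *graph symbol* of $\Theta$ is a function $S=\operatorname{col}(Q,P)\in\mathcal H$ such that $K=PQ^{-1}$ and $\det Q$ equals $\det(I-wA_c)$ times a unit. It is *normalized* if $S^*S=I$ on the unit circle. A controller $\hat\Theta$ is *$\delta$-close* to $\Theta$ if $\|\hat S-S\|_\infty\le\delta$ for a graph symbol $\hat S$ of $\hat\Theta$ and a normalized graph symbol $S$ of $\Theta$.

A graph symbol remains one after right multiplication by a unit. The determinant condition accounts for the hidden modes of the realization. For $\delta<1$, closeness implies that the gap between the two transfer matrices is at most $\delta$; see [16].

We use two standard facts on normalized coprime factorizations [17, Ch. 21].

- A stabilizable and detectable controller has a normalized graph symbol
$$
S=S_0+wH(I-wF)^{-1}J,\qquad F\in\mathbb R^{\nu\times\nu}\text{ Schur},\qquad \|F\|,\|H\|,\|J\|\le1.\tag{2}
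$$
The norm bounds hold in a minimal realization with identity observability Gramian, padded with zeros if necessary.
- A stabilizable and detectable plant has a factorization $G=M^{-1}N$ with $M,N\in\mathcal H$. Here $MM^*+NN^*=I$ on the unit circle, and $\det M$ equals $\det(I-wA)$ times a unit.

The following form of the standard robustness estimate applies to nonminimal realizations.

**Proposition 3.** *Let $\hat\Theta$ be $\delta$-close to $\Theta$. For every plant with $\beta:=\beta(\Theta)>\delta$, the controller $\hat\Theta$ is stabilizing, and*
$$
\beta(\hat\Theta)\ge\frac{\beta-\delta}{1+\delta},\qquad \|\hat{\mathcal T}-\mathcal T\|_\infty\le\frac{2\delta}{\beta(\beta-\delta)}.
$$

*Proof.* Put $\Lambda=[M\ \ {-N}]S$. By (1), $\det(I-w\mathcal A)$ is $\det\Lambda$ times a unit, so stability is equivalent to $\Lambda$ being a unit. Also, $\mathcal T=S\Lambda^{-1}[M\ \ {-N}]$. The same statements hold for $\hat\Theta$ with $\hat\Lambda=[M\ \ {-N}]\hat S$.

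Normalization gives $\|\Lambda^{-1}\|_\infty=1/\beta$, $\beta\le1$ and $\|\hat\Lambda-\Lambda\|_\infty\le\delta$. Hence $\hat\Lambda$ is a unit and
$$
\|\hat\Lambda^{-1}\|_\infty\le1/(\beta-\delta).\tag{3}
$$
The two bounds follow from $\|\hat S\|_\infty\le1+\delta$ and
$$
\hat S\hat\Lambda^{-1}-S\Lambda^{-1}=(\hat S-S)\hat\Lambda^{-1}+S\Lambda^{-1}(\Lambda-\hat\Lambda)\hat\Lambda^{-1}.\qquad\blacksquare
$$

## III. Parametrization of Fixed-Point Controllers

If $\Theta$ lies in $g\mathbb Z$, then $K_0=D_c$ lies in $g\mathbb Z$ and $K_k=C_cA_c^{k-1}B_c$ lies in $g^{k+1}\mathbb Z$. In other words, $K\in g\mathcal L$. The available precision thus grows by $b$ bits with each step of delay. The next theorem shows that all of it can be used, even with bounded entries.

**Theorem 4.** *A rational $m\times p$ matrix $K$ is the transfer matrix of a $b$-bit controller if and only if $K=PQ^{-1}$ for polynomial matrices satisfying*
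$$
Q\in\mathcal L,\qquad Q_0=I,\qquad P\in g\mathcal L.\tag{4}
$$
*Moreover, suppose that $Q$ and $P$ satisfy (4) and have degree at most $L\ge1$. Let the integer $\Gamma\ge1$ bound the absolute values of all entries of the coefficients of*
$$
R:=\operatorname{col}(I-Q,\ P-P_0Q).
$$
*Then the controller can be chosen with $\det(I-wA_c)=\det Q$ and with order $(2p+m)(L-1)+(p+m)\Gamma$.*

*Proof.* For the "only if" part, take $Q=\det(I-wA_c)I\in\mathcal L$ and $P=KQ\in g\mathcal L$.

For the rest, note that $R\in\mathcal L$ and $R_0=0$. Expanding an entry $x$ of $R_k$ in base $2^b$ gives $x=\sum_{j=0}^{k-1}g^jd_j$. Here $d_0=g\lfloor x/g\rfloor\in g\mathbb Z\cap[-\Gamma,\Gamma]$, and $d_j\in g\mathbb Z\cap[0,1)$ for $j\ge1$. Consequently,
$$
R=\sum_{i,j=0}^{L-1}w^{i+j+1}g^jD_{ij},\qquad D_{i0}=\sum_{l=1}^{\Gamma}D_{i0}^{(l)},
$$
where $D_{ij}=0$ for $i+j\ge L$, and the matrices $D_{i0}^{(l)}$ and $D_{ij}$, $j\ge1$, lie in $g\mathbb Z\cap[-1,1]$.

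Consider the following system with input $e\in\mathbb R^p$. A superscript $+$ denotes the next value, $\varphi_0:=e$ and $\psi_L:=0$.
$$
\begin{aligned}
\varphi_i^+&=\varphi_{i-1},&&1\le i<L,\\
\psi_j^+&=g\psi_{j+1}+\textstyle\sum_iD_{ij}\varphi_i,&&1\le j<L,\\
\omega_1^+&=g\psi_1+\textstyle\sum_iD_{i0}^{(1)}\varphi_i,\\
\omega_l^+&=\textstyle\sum_iD_{i0}^{(l)}\varphi_i,&&2\le l\le\Gamma.
\end{aligned}\tag{5}
$$
Its output is $\operatorname{col}(v,v')=\sum_l\omega_l$, with $v\in\mathbb R^p$ and $v'\in\mathbb R^m$. The path through $D_{ij}$ has delay $i+j+1$ and weight $g^jD_{ij}$, so the transfer matrix is $R$. Write (5) as $\xi^+=A_f\xi+B_fe$, with $v=C_f\xi$. The matrix $A_f$ is nilpotent.

Now connect
$$
e=y+v,\qquad u=P_0y+v'.
$$
Then $Qe=y$ and $u=Pe$, so the resulting controller has transfer matrix $PQ^{-1}$. It has the stated order, $A_c=A_f+B_fC_f$, $B_c=B_f$ and $D_c=P_0$, and $C_c$ lies in $\{0,1\}$.

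The columns of $A_f$ that belong to the states $\omega_l$ vanish. The matrix $B_fC_f$ is supported on those columns, and each of its nonzero columns is a column of $B_f$. Hence the controller is a $b$-bit controller. Finally,
$$
\det(I-wA_c)=\det(I-wA_f)\det\big(I-wC_f(I-wA_f)^{-1}B_f\big)=\det Q.\qquad\blacksquare
$$

## IV. Word Length Analysis

### A. Model-based analysis

We begin with stabilization. The plant matrices are arbitrary real matrices, and no margin is assumed.

**Theorem 5.** *The following statements hold.*

*(a) Every stabilizable and detectable plant is stabilized by a controller with $D_c=0$ and with $A_c,B_c,C_c$ in $\{-\frac12,0,\frac12\}$.*

*(b) For every controllable and observable plant, every $b\ge1$ and every $\varepsilon>0$, some $b$-bit controller with $D_c=0$ makes the spectral radius of $\mathcal A$ less than $2^{-b}+\varepsilon$.*

*(c) Let $b\ge0$ and $(A,B,C)=(2^{-b},2,1)$. For every controller in $2^{-b}\mathbb Z$, the spectral radius of $\mathcal A$ is at least $2^{-b}$. In particular, no integer controller stabilizes $(1,2,1)$.*

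The proof rests on a lemma that moves a fraction onto the lattice in (4). It uses two operations that preserve stability: a change of the Youla parameter and multiplication by a unit.

**Lemma 6.** *Let $S=\operatorname{col}(Q,P)$ and $E$ be real power series with $Q_0=I_p$ and $E_0=\operatorname{col}(0,I_m)$. There are real power series $T$ and $X$, with $X_0=0$ and*
$$
\|T_k\|\le\kappa g^{k+1},\qquad \|X_k\|\le\tfrac p2g^k,\tag{6}
$$
*such that, for $U:=\exp X$, the two blocks of*
$$
S^\sharp=\operatorname{col}(Q^\sharp,P^\sharp):=(S+ET)U
$$
*satisfy (4). The functions $T$, $U$ and $U^{-1}$ are holomorphic on $|w|<1/g$. The matrix $P^\sharp_0$ is a nearest point to $P_0$ in $g\mathbb Z^{m\times p}$.*

*Proof.* We have $U_0=I$. For $k\ge1$, the difference $U_k-X_k$ depends only on the $X_j$ with $j<k$. The assumptions on $Q_0$ and $E_0$ then imply the following.

- $Q_0^\sharp=I$, and for $k\ge1$, $Q_k^\sharp-X_k$ depends only on the $X_j$ and $T_j$ with $j<k$.
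- For $k\ge0$, $P_k^\sharp-T_k$ depends only on the $X_j$ with $j\le k$ and the $T_j$ with $j<k$.

Choose the unknowns in the order $T_0,X_1,T_1,X_2,T_2,\dots$. Take $X_k$ of least norm such that $Q_k^\sharp$ lies in $g^k\mathbb Z$. Take $T_k$ of least norm such that $P_k^\sharp$ lies in $g^{k+1}\mathbb Z$. This gives (4), (6) and the claim on $P^\sharp_0$. Holomorphy follows from (6) and $U^{-1}=\exp(-X)$. $\blacksquare$

*Proof of Theorem 5.* Choose $F_u$ and $F_y$ such that $A_u=A+BF_u$ and $A_y=A+F_yC$ are Schur. Under the assumptions of (b), make both nilpotent. The observer-based factorization [17] is
$$
\begin{aligned}
M&=I+wC(I-wA_y)^{-1}F_y,& S&=\begin{bmatrix}I\\0\end{bmatrix}-w\begin{bmatrix}C\\F_u\end{bmatrix}(I-wA_u)^{-1}F_y,\\
N&=wC(I-wA_y)^{-1}B,& E&=\begin{bmatrix}0\\I\end{bmatrix}+w\begin{bmatrix}C\\F_u\end{bmatrix}(I-wA_u)^{-1}B.
\end{aligned}
$$
These factors need not be normalized. They satisfy $G=M^{-1}N$ and
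$$
[M\ \ {-N}]S=I,\qquad [M\ \ {-N}]E=0,\qquad \det M=\frac{\det(I-wA)}{\det(I-wA_y)}.
$$

Lemma 6 gives $S^\sharp$ with $[M\ \ {-N}]S^\sharp=U$ and $P_0^\sharp=0$. Apply Theorem 4 to $S^\sharp_{\le L}$. The resulting $b$-bit controller has $D_c=0$, and by (1),
$$
\det(I-w\mathcal A)=\det(I-wA_y)\,\det\big([M\ \ {-N}]S^\sharp_{\le L}\big).
$$
As $L\to\infty$, the right-hand side converges uniformly on $\mathbb D$ to $\det(I-wA_y)\det U$. This limit has no zeros in $\mathbb D$, so $\mathcal A$ is Schur for large $L$.

In case (b), $M,N,S,E$ are polynomials and $\det(I-wA_y)=1$. The same argument then applies on the disc $|w|\le1/(g+\varepsilon)$, which proves (b).

For (a), take $b=1$. It remains to remove the entries $\pm1$. If $A_c=A'+A''$ and $C_c=C'+C''$, the replacement
$$
(A_c,B_c,C_c)\ \longmapsto\ \left(\begin{bmatrix}A'&A''\\A'&A''\end{bmatrix},\ \begin{bmatrix}B_c\\B_c\end{bmatrix},\ \begin{bmatrix}C'&C''\end{bmatrix}\right)\tag{7}
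$$
preserves $K$ and $\det(I-wA_c)$. By (1), it preserves stability. The same holds for the transposed operation, which splits $A_c$ and $B_c$ and repeats $C_c$. Each element of $\{0,\pm\frac12,\pm1\}$ is a sum of two elements of $\{0,\pm\frac12\}$. Applying (7) and then its transpose therefore proves (a).

For (c), the matrix $\mathcal A/g$ has integer entries, and its first row is congruent to $(1,0,\dots,0)$ modulo $2$. The $(1,1)$ entry of each of its powers is thus odd. Hence its spectral radius is at least $1$. $\blacksquare$

**Remark 7.** Each element of $\{0,\pm\frac12\}$ is a sum of two elements of $\{\pm\frac14\}$. Starting from the controller in (a), apply (7) with $A''=0$ to split $C_c$ in this way. Then apply the transposed operation to split $A_c$ and $B_c$. The result is a stabilizing controller in which every entry of $A_c,B_c,C_c$ is $\pm\frac14$, so that only signs need to be stored.

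**Example 8.** No static gain in $\frac12\mathbb Z$ stabilizes $(A,B,C)=(2,6,1)$, since the closed-loop pole belongs to $2+3\mathbb Z$. The controller
$$
A_c=-\tfrac12\begin{bmatrix}1&1&1\\1&1&1\\1&1&1\end{bmatrix},\quad B_c=\tfrac12\begin{bmatrix}1\\1\\1\end{bmatrix},\quad C_c=-\tfrac12\begin{bmatrix}1&1&0\end{bmatrix},\quad D_c=0
$$
gives $\det(I-w\mathcal A)=(1-2w)(1+\frac32w)+3w^2=1-\frac12w$.

We turn from stability to robustness and performance. The next theorem does not involve a plant.

**Theorem 9.** *The following statements hold.*

*(a) For every stabilizable and detectable controller $\Theta$ and every $\varepsilon>0$, some $b$-bit controller is $\delta$-close to $\Theta$, where*
$$
\delta=\frac{\kappa}{2^b-1}+\varepsilon.\tag{8}
$$

*(b) If, in addition, $K_k$ lies in $g^{k+1}\mathbb Z$ for all $k<\ell$, then one may take $\delta=\kappa g^{\ell}/(2^b-1)+\varepsilon$.*

*(c) There is a static gain to which no controller in $g\mathbb Z$ is $\delta$-close for $\delta<\kappa g/(1+4\kappa^2g^2)$.*

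*Proof.* Statement (a) is the case $\ell=0$ of (b). To prove (b), let $S=\operatorname{col}(Q,P)$ be as in (2). Then $Q_0$ is invertible and $\|Q_0\|\le1$. Apply Lemma 6 to $\bar S:=SQ_0^{-1}$ and the constant matrix $E=\operatorname{col}(0,I)$. This gives
$$
S^\sharp U^{-1}Q_0=S+ETQ_0,\qquad P^\sharp=KQ^\sharp+TU.\tag{9}
$$

Suppose that $k<\ell$ and that $T_j=0$ for $j<k$. Then $P_k^\sharp=(KQ^\sharp)_k+T_k$, and $(KQ^\sharp)_k$ already lies in $g^{k+1}\mathbb Z$. The least-norm choice in Lemma 6 is therefore $T_k=0$. By induction and (6),
$$
\|T\|_\infty\le\kappa\sum_{k\ge\ell}g^{k+1}=\frac{\kappa g^\ell}{2^b-1}.
$$
By Theorem 4, $S^\sharp_{\le L}$ is a graph symbol of a $b$-bit controller, and hence so is $S^\sharp_{\le L}U^{-1}Q_0$. By (9), the latter converges uniformly on $\mathbb D$ to $S+ETQ_0$. Taking $L$ large proves (b).

For (c), choose $D$ whose distance to $g\mathbb Z^{m\times p}$ is $\kappa g$, translated so that $\|D\|=\kappa g$. Its normalized graph symbol is $\operatorname{col}(I,D)(I+D^\top D)^{-1/2}$, up to a constant orthogonal factor. Let $\hat\Theta$ lie in $g\mathbb Z$ and be $\delta$-close to $D$, and put $\tau=\|D-\hat D_c\|$. Then $\tau\ge\kappa g$ and $\|\hat D_c\|\le2\tau$. Since $[-\hat D_c\ \ I]\hat S(0)=0$,
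$$
\frac{\tau}{\sqrt{1+\kappa^2g^2}}\le\big\|[-\hat D_c\ \ I]\big(S(0)-\hat S(0)\big)\big\|\le\delta\sqrt{1+4\tau^2}.
$$
The claim follows because $\tau/\sqrt{1+4\tau^2}$ is increasing. $\blacksquare$

The worst-case distance to the set of $b$-bit controllers is thus $(1+o(1))\kappa2^{-b}$ as $b\to\infty$. By Proposition 3, any fixed fraction less than one of a margin $\beta$ is retained with $\log_2(\kappa/\beta)+O(1)$ bits.

**Remark 10.** For strictly proper controllers, a single binary shift at the output removes the error floor in (8). Take $b=1$ and run the proof above with $\operatorname{diag}(I,2^sI)\bar S$ in place of $\bar S$. Apply (7) and its transpose, and then multiply $C_c$ by $2^{-s}$. In (9), the error $T$ becomes $2^{-s}T$, so the resulting controller is $(2^{-s}\kappa+\varepsilon)$-close to $\Theta$. Hence controllers with $D_c=0$ and with $A_c$, $B_c$, $2^sC_c$ in $\{0,\pm\frac12\}$ approximate every strictly proper, stabilizable and detectable controller arbitrarily well.

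The price of short words is a higher order. To quantify it, let $1-\sigma$ be the spectral radius of $F$ in (2), and let $r\ge\|Q_0^{-1}\|$. The number $\sigma$ is small when the controller has slow or narrow-band dynamics. The number $r$ reflects its gain and instability; for a stable controller one can take $r=(1+\|K\|_\infty^2)^{1/2}$.

**Theorem 11.** *Let $\Theta$ be stabilizable and detectable of order $\nu\ge1$, let $0<\varepsilon<1$, and let $\delta$ be given by (8). There is a $b$-bit controller $\hat\Theta$ that is $\delta$-close to $\Theta$ and has the following properties, where $c$ depends only on $m$, $p$ and $r$.*

*(a) Its order satisfies*
$$
\hat\nu\le c\,\nu\Big(1+\frac1b\log_2\frac{\nu}{\sigma\varepsilon}\Big).
$$

*(b) For every plant with $\beta(\Theta)>\delta$,*
$$
\mu(\hat\Theta)\ge\frac1{\gamma(\hat\Theta)}\ge\frac{\sigma^2(\beta(\Theta)-\delta)}{c\,\hat\nu^{\,c}}.
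$$

We will use a resolvent estimate whose sharp form is due to Davies and Simon [18].

**Lemma 12.** *If $\Phi\in\mathbb C^{\nu\times\nu}$ has $\|\Phi\|\le1$ and spectral radius at most $1-\sigma$, then $\|(I-\Phi)^{-1}\|\le2\nu/\sigma$.*

*Proof.* In a unitary Schur basis, $\Omega=(I-\Phi)^{-1}$ is upper triangular and $|\Omega_{ii}|\le1/\sigma$. The matrix $\Omega+\Omega^*=\Omega^*(2I-\Phi-\Phi^*)\Omega$ is positive semidefinite, so its entries have modulus at most $2/\sigma$. Above the diagonal, these entries are those of $\Omega$. Thus all entries of $\Omega$ have modulus at most $2/\sigma$. $\blacksquare$

*Proof of Theorem 11.* We keep the notation of the proof of Theorem 9. The constant $c$ may increase from line to line. The plan is to keep the first coefficients of $S^\sharp$ exactly and to generate the remaining ones recursively.

*Step 1: a rational tail.* By (6), $U$, $U^{-1}$ and $TU$ are bounded by $c$ on $|w|\le g^{-1/2}$. Cauchy's estimate gives
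$$
\|U_k\|+\|(TU)_k\|\le cg^{k/2}.
$$
Also, $\|\bar S\|_\infty\le r$, so $\|S^\sharp_k\|\le\|S^\sharp\|_\infty\le c$.

Let $d\ge1$ be an integer and $L=2d$. Put $J'=\sum_{i=0}^LF^{L-i}JQ_0^{-1}U_i$, so that $\|J'\|\le c$. For $k>L$, the $k$th coefficient of $\bar SU_{\le L}$ is $HF^{k-L-1}J'$. Therefore,
$$
S':=S^\sharp_{\le L}+w^{L+1}H(I-wF)^{-1}J'
$$
satisfies
$$
\|S^\sharp-S'\|_\infty=\|\bar SU_{>L}+E(TU)_{>L}\|_\infty\le cg^d.
$$

*Step 2: rounding the tail.* The look-ahead identity reads
$$
w^{L+1}H(I-wF)^{-1}J'=(w^{d+1}H)\,(I-w^dF^d)^{-1}\sum_{i=0}^{d-1}w^{d+i}F^iJ'.
$$
Round the entries of $H$, $F^d$ and $F^iJ'$ to the nearest multiples of $g^d$, obtaining $\hat H$, $\hat F$ and $\hat J_i$. Define
$$
Y=w^{d+1}\hat H,\qquad Z=I-w^d\hat F,\qquad W=\sum_{i=0}^{d-1}w^{d+i}\hat J_i.
$$
Then $Y\in g\mathcal L$ and $Z,W\in\mathcal L$. Each rounding error has norm at most $c\nu g^d$, and that of $\hat F$ has norm at most $\nu g^d/2$.

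Lemma 12 gives $\|(I-w^dF^d)^{-1}\|_\infty\le2\nu/\sigma$. Suppose that $\nu^2g^d\le\sigma/2$. Then $Z$ is a unit, and
$$
\|Z^{-1}\|_\infty\le\frac{4\nu}{\sigma},\qquad \|Z^{-1}-(I-w^dF^d)^{-1}\|_\infty\le\frac{4\nu^3g^d}{\sigma^2}.\tag{10}
$$
Moreover, $\|Y\|_\infty\le c$ and $\|W\|_\infty\le cd$. Define
$$
S''=\operatorname{col}(Q'',P''):=S^\sharp_{\le L}+YZ^{-1}W.
$$
Combining these estimates and using $dg^{d/2}\le2$, we get
$$
\|(S''-S^\sharp)U^{-1}Q_0\|_\infty\le c\,d\,\nu^3\sigma^{-2}g^d\le c\,\nu^3\sigma^{-2}g^{d/2}.
$$
There is an integer $d\le c\big(1+b^{-1}\log_2(\nu/(\sigma\varepsilon))\big)$ for which the right-hand side is at most $\varepsilon$ and $\nu^2g^d\le\sigma/2$. With this choice, (9) gives
$$
\|S''U^{-1}Q_0-S\|_\infty\le\delta.\tag{11}
$$

*Step 3: realization.* Partition $Y=\operatorname{col}(Y_Q,Y_P)$ conformably with $S$, and set
$$
Q^e=\begin{bmatrix}Q^\sharp_{\le L}&Y_Q\\-W&Z\end{bmatrix},\qquad P^e=\begin{bmatrix}P^\sharp_{\le L}&Y_P\end{bmatrix}.
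$$
These polynomial matrices satisfy (4) and have degree at most $L$. The entries of their coefficients are bounded by $c$. Since $P^e_0=[P_0^\sharp\ \ 0]$, the same holds for $P_0^eQ^e$. Theorem 4, with $p+\nu$ inputs and $\Gamma\le c$, gives a $b$-bit controller whose order satisfies $\max(\nu,d)\le\hat\nu\le c\nu d$.

Delete its last $\nu$ inputs to obtain $\hat\Theta$. The equations of $\hat\Theta$ are
$$
Q^e\operatorname{col}(e,\eta)=\operatorname{col}(y,0),\qquad u=P^e\operatorname{col}(e,\eta).\tag{12}
$$
They give $\eta=Z^{-1}We$ and $\operatorname{col}(y,u)=S''e$. In addition,
$$
\det(I-w\hat A_c)=\det Q^e=\det Z\,\det Q''.
$$
Thus $S''$ is a graph symbol of $\hat\Theta$. Together with (11), this proves $\delta$-closeness and (a).

*Step 4: disturbance gain.* Call an element of $\mathcal H$ *moderate* if its norm is at most $c\hat\nu^{\,c}$. In the network (5), two scalar states are joined by at most $L^2$ paths, each with weight of modulus at most one. Hence $(I-wA_f)^{-1}$ is moderate. So are $B_f$, $C_f$, $\hat C_c$, $P_0^e$, $Y$, $W$, $S''$ and, by (10), $\sigma Z^{-1}$.

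Add a disturbance $f=\operatorname{col}(f_u,f_\xi)$ to the output and the state update of $\hat\Theta$. Then
$$
\xi=w(I-wA_f)^{-1}\big(B_f\operatorname{col}(e,\eta)+f_\xi\big),
$$
and the equations (12) acquire moderate multiples of $f$. Eliminating $\eta$ gives
$$
\eta=Z^{-1}(We+V_1f),\qquad \operatorname{col}(y,u)=S''e+\sigma^{-1}V_2f,
$$
with $V_1$ and $V_2$ moderate.

Let $M,N$ be the normalized factors of the plant, so that $[M\ \ {-N}]\operatorname{col}(y,u)=0$. By (11) and (3), the inverse of $[M\ \ {-N}]S''$ has norm at most $c/(\beta(\Theta)-\delta)$. The gain from $f$ to $e$ is therefore at most $c\hat\nu^{\,c}\sigma^{-1}/(\beta(\Theta)-\delta)$. Substituting back, the gains to $\eta$, $\xi$ and $y$ are at most $c\hat\nu^{\,c}\sigma^{-2}/(\beta(\Theta)-\delta)$. This proves (b). $\blacksquare$

The order bound has a converse, which holds even if the controller entries are allowed to be unbounded.

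**Theorem 13.** *Let $\nu\ge1$, $0<\sigma<1$ and $a=1-\sigma$. Let $\Theta$ be a minimal realization of*
$$
K=\Big(\frac{a-w}{1-aw}\Big)^\nu.
$$
*Every controller in $g\mathbb Z$ that is $\frac16$-close to $\Theta$ has order*
$$
\hat\nu\ge\max\Big\{\nu,\ \frac{\nu}{b+1}\log_2\frac1{2\nu\sigma}-1\Big\}.
$$

*Proof.* The normalized graph symbol is $\pm\operatorname{col}(1,K)/\sqrt2$. With $\delta=1/6$, closeness gives, on $\mathbb D$,
$$
|\hat Q|\ge\frac1{\sqrt2}-\delta>0,\qquad |\hat K-K|\le\frac{2\delta}{1-\sqrt2\,\delta}<\frac12.
$$
Hence $q=\det(I-w\hat A_c)$ has no zeros in $\mathbb D$. The function $\phi=q\hat K$ is a polynomial in $g\mathcal L$ of degree at most $\hat\nu$. Since $|K(1)|=1$, we have $\phi(1)\ne0$, and so $|\phi(1)|\ge g^{\hat\nu+1}$.

By Rouché's theorem, $\phi$ has $\nu$ zeros in the disc $\{w:|K(w)|<\frac12\}$. In particular, $\hat\nu\ge\nu$. The points of this disc have the form $w=(a-\zeta)/(1-a\zeta)$ with $|\zeta|<2^{-1/\nu}$. They satisfy
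$$
|1-w|=\sigma\frac{|1+\zeta|}{|1-a\zeta|}\le\frac{2\sigma}{1-2^{-1/\nu}}\le4\nu\sigma.
$$

Write $\phi=\lambda\prod_i(w-w_i)$. By Jensen's formula, $|\lambda|\prod_i\max(1,|w_i|)$ is the geometric mean of $|\phi|$ on the unit circle. This mean is at most $3/2$, because the geometric mean of $|q|$ is $|q(0)|=1$ and $|\hat K|\le3/2$. Using $|1-w_i|\le2\max(1,|w_i|)$ for the remaining zeros, we obtain
$$
2^{-b(\hat\nu+1)}\le|\phi(1)|\le\tfrac32(4\nu\sigma)^\nu\,2^{\hat\nu-\nu}\le2^{\hat\nu+1}(2\nu\sigma)^\nu.
$$
Taking logarithms completes the proof. $\blacksquare$

These controllers have parameters $\sigma$ and $r=\sqrt2$ in Theorem 11. For $b\ge3$, $\varepsilon=1/12$ and $\sigma\le1/(4\nu^2)$, the bounds of Theorems 11 and 13 agree up to an absolute constant factor.

The word length in Theorem 9 does not depend on $\sigma$, but the radius in Theorem 11(b) does. The next theorem and example show that no design can make the radius depend on the margin alone. The sign argument is related to the parity interlacing property [19].

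**Theorem 14.** *Let a minimal plant with $m=p=1$ have transfer function $n_G(z)/d_G(z)$, where $d_G=\det(zI-A)$. Suppose that it has real poles $1\le z_1<z_2$ with $n_G(z_1)n_G(z_2)<0$. Then every stabilizing controller, of any order, satisfies $\mu(\Theta)\le z_2-z_1$.*

*Proof.* Define the polynomial $n_K(z)=\det(zI-A_c)\big(D_c+C_c(zI-A_c)^{-1}B_c\big)$. Then
$$
\det(zI-\mathcal A)=d_G(z)\det(zI-A_c)-n_G(z)n_K(z).
$$
A real monic Schur polynomial is positive on $[1,\infty)$, so $-n_G(z_2)n_K(z_2)>0$.

Replace $A_c$ by $A_c-(z_2-z_1)I$. This changes $n_K(z)$ into $n_K(z+z_2-z_1)$. The new characteristic polynomial takes the value $-n_G(z_1)n_K(z_2)<0$ at $z_1$. Hence the perturbed loop is unstable. $\blacksquare$

**Example 15.** Let $0<h\le0.01$ and $s=(z-1)/h$. Consider minimal realizations of
$$
G=\frac{s-1}{s(s-2)},\qquad K=\frac{1-14s}{s-9}.
$$
The plant has poles at $z=1$ and $z=1+2h$, with a zero between them. By Theorem 14, every stabilizing controller has $\mu\le2h$. A word length chosen from the radius thus grows like $\log_2(1/h)$ at least.

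For the given $K$, all closed-loop poles equal $1-h$, and
$$
\mathcal T=\frac1{(s+1)^3}\begin{bmatrix}s-9\\1-14s\end{bmatrix}\begin{bmatrix}s(s-2)&1-s\end{bmatrix}.
$$
On $|z|=1$ we have $2\operatorname{Re}s=-h\tau$, where $\tau=|s|^2$. Consequently,
$$
\|\mathcal T\|^2\le\frac{82+198\tau}{1+0.99\tau}\cdot\frac{1+5.01\tau+1.02\tau^2}{(1+0.99\tau)^2}\le200\cdot1.8<19^2.
$$
Thus $\beta>1/19$. Since $\kappa=1/2$, Theorem 9 applies with $b=8$ and $\delta=1/500$. By Proposition 3, for every $h$ there is an $8$-bit controller with margin greater than $1/20$.

The normalized graph symbol of $K$ is $\operatorname{col}(s-9,1-14s)/(\alpha s+\sqrt{82})$, where $\alpha>0$ solves $\alpha^2-\sqrt{82}\,h\alpha=197+23h$. Hence $\sigma=\sqrt{82}\,h/\alpha$, and $r=\alpha$ stays bounded. By Theorem 11, order $O(\log(1/h))$ suffices.

### B. Data-driven analysis

Suppose now that the plant is known only to belong to a nonempty set $\Sigma_{\mathcal D}$ of triples $(A,B,C)$ consistent with data $\mathcal D$. For input-state data $(U_-,X_-,X_+)$ with a noise energy bound $\Pi\ge0$, as in [8], [10], this set is
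$$
\Sigma_{\mathcal D}=\big\{(A,B,I):\ (X_+-AX_--BU_-)(X_+-AX_--BU_-)^\top\le\Pi\big\}.
$$
It is compact if $\operatorname{col}(X_-,U_-)$ has full row rank. Part (a) below applies to any compact set, so it also covers output feedback and other noise models.

We call the data *informative for $b$-bit stabilization* if a single $b$-bit controller stabilizes every plant in $\Sigma_{\mathcal D}$. Let $\beta_{\mathcal D}(\Theta)$ be the infimum of $\beta(\Theta)$ over $\Sigma_{\mathcal D}$. Let $\beta_{\mathcal D}$ be the supremum of $\beta_{\mathcal D}(\Theta)$ over all real controllers of all orders.

**Theorem 16.** *The following statements hold.*

*(a) Let $\Sigma_{\mathcal D}$ be compact. The data are informative for $b$-bit stabilization if and only if there are an integer $\ell\ge0$ and a real controller $\Theta$ such that*
$$
K_k\text{ lies in }g^{k+1}\mathbb Z\ \text{ for all }k<\ell,\qquad \beta_{\mathcal D}(\Theta)>\frac{\kappa g^\ell}{2^b-1}.
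$$
*In particular, they are informative whenever*
$$
b>\log_2\big(1+\kappa/\beta_{\mathcal D}\big).\tag{13}
$$

*(b) For every $b\ge1$, there are scalar input-state data with $\beta_{\mathcal D}\ge2^{-b}/23$ that are not informative for $b$-bit stabilization. For these data, (13) holds with $b+4$ in place of $b$.*

*Proof.* (a) For the "if" part, choose $\delta$ strictly between $\kappa g^\ell/(2^b-1)$ and $\beta_{\mathcal D}(\Theta)$. The controller $\Theta$ stabilizes some plant, so it is stabilizable and detectable. Theorem 9(b) provides a $b$-bit controller that is $\delta$-close to $\Theta$. By Proposition 3, this one controller stabilizes all of $\Sigma_{\mathcal D}$. The case $\ell=0$ gives (13).

For the "only if" part, let $\Theta$ be a $b$-bit controller that stabilizes $\Sigma_{\mathcal D}$. Then $K\in g\mathcal L$. The function $\mathcal T$ has a realization with the Schur state matrix $\mathcal A$, and this realization depends continuously on the plant. Compactness gives $\beta_{\mathcal D}(\Theta)>0$, so the condition holds for large $\ell$.

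(b) Take
$$
x(0)=1,\quad x(1)=0,\quad x(2)=10/g,\qquad u(0)=g/2,\quad u(1)=1,\qquad \Pi=1/4.
$$
The consistent systems form the ellipse
$$
(A+gB/2)^2+(B-10/g)^2\le1/4.
$$
On this set, $|B|\le10.25/g$ and $|A|\le5.625$. The static gain $g/2$ places the closed-loop pole in $[-\frac12,\frac12]$. For this gain,
$$
\|\mathcal T\|_\infty\le2\sqrt{1+g^2/4}\,\sqrt{(1+|A|)^2+B^2}\le23/g.
$$
Thus $\beta_{\mathcal D}\ge g/23$. Since $\kappa=1/2$, it follows that $1+\kappa/\beta_{\mathcal D}<2^{b+4}$.

Suppose that a controller with $D_c\in g\mathbb Z$ stabilizes all consistent systems. These include $B=10/g$ and $A=-5+\theta$ for $|\theta|\le\frac12$. Denote the corresponding closed-loop matrices by $\mathcal A_\theta$. By (1),
$$
\det(I-w\mathcal A_\theta)=\det(I-w\mathcal A_0)\,(1-\theta f),
$$
where
$$
f=\frac{w\det(I-wA_c)}{\det(I-w\mathcal A_0)}=\frac{w}{1+5w-BwK}=w+(BD_c-5)w^2+\cdots.
$$
Therefore $f\in\mathcal H$, and on $\mathbb D$ it takes no real value of modulus at least $2$. It follows that $(2+f)/(2-f)$ omits $(-\infty,0]$.

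The principal square root of this function has positive real part, takes the value $1$ at the origin, and has coefficient $f_2/2+1/8$ at $w^2$. By Carathéodory's lemma [20], every nonconstant Taylor coefficient of such a function has modulus at most $2$. Hence $|f_2|\le17/4$. However, $BD_c\in10\mathbb Z$ gives $|f_2|=|BD_c-5|\ge5$, a contradiction. $\blacksquare$

**Remark 17.** Suppose that $\Sigma_{\mathcal D}$ is compact and is stabilized by some strictly proper controller. By Remark 10 and Proposition 3, it is also stabilized by a controller in $\{0,\pm\frac12\}$ followed by one binary shift. The margin $\beta_{\mathcal D}(\Theta)$ and the closed-loop transfer matrices can be retained to any accuracy, uniformly over $\Sigma_{\mathcal D}$.

## V. Conclusions

For dynamic controllers of unrestricted order, fragility and coefficient word length are different quantities. One fractional bit suffices to stabilize every stabilizable and detectable plant. The number of bits needed to retain robustness is logarithmic in the inverse margin, both for a known model and for a set of data-consistent systems. Slow dynamics may make all controllers arbitrarily fragile, yet they can be handled by logarithmically many additional states with no additional bits.

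These results concern coefficients. Round-off in the signals enters only through the gain bound of Theorem 11(b), and we do not claim that the constructions minimize hardware cost. The joint optimization of order, coefficient length and signal length remains open.
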